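\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}
\title{Two-Variable Identities of Heyting Algebras and Undecidable Extensions of
Intuitionistic Propositional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a formula in two variables which, added as an axiom schema to
intuitionistic propositional logic, yields an undecidable logic. The best earlier
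construction needed three variables, and one is known not to suffice, so this settles a
question of Chagrov and Zakharyaschev and of Bokov. The axiom contains no negation, and
derivability is already undecidable for negation-free formulas in the same two variables.
An undecidable normal extension of $\Sfour$ with a two-variable axiom is obtained as well.
The construction also embeds any recursively enumerable distributive lattice into the
two-generated free algebra of a variety of Heyting algebras defined by one two-variable
identity.
\end{abstract}

\section{Introduction}
Intuitionistic propositional logic is decidable, and so are the familiar logics obtained
from it by adding an axiom schema, such as classical logic, the G\"odel--Dummett logic, and
the logic $\KC$ of the weak excluded middle. In 1978 Shehtman~\cite{shehtman78} showed that
a single schema can nevertheless destroy decidability. This raised the question of how
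simple such a schema can be, and in particular of how many variables it must contain.

For a formula $A$, let $\Int+A$ be the least set of formulas that contains $A$ and the
intuitionistic tautologies and is closed under modus ponens and substitution. Logics of
this form are called superintuitionistic calculi. Algebraically, $\Int+A$ is the equational
theory of the Heyting algebras satisfying the identity $A=\top$. The formulas in two
variables $p$ and $q$, taken up to equivalence in $\Int+A$, form the free algebra on two
generators of this variety. We denote it by $H_2(A)$. It is a quotient of the free Heyting
algebra $H_2$.

If $A$ has one variable, then $\Int+A$ has the finite model property and is decidable, by a
theorem of Sobolev~\cite{sobolev}. With two variables it can be Kripke
incomplete~\cite{shehtman77}. Chagrov~\cite{chagrov} found an undecidable calculus with
axioms in four variables, and the cases of two and three variables were left open
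in~\cite[Chapter~16]{cz}. Bokov~\cite{bokov} brought the number down to three and asked
whether it can be lowered further. To our knowledge three has remained the best bound.

We show that the answer is two. Call a formula \emph{positive} if it is built from variables
by $\wedge$, $\vee$, and $\to$ alone. We find a positive formula $A(p,q)$ such that $\Int+A$
is $\Sigma^0_1$-complete, and remains so when restricted to positive formulas in $p$ and $q$.
The same is true of $\KC+A$. The result is sharp in three respects. The axiom cannot have
one variable, by Sobolev's theorem. The formulas tested cannot have one variable, since
$\Int$ is decidable and every proper quotient of the free Heyting algebra on one generator
is finite~\cite{nishimura}. Finally, although conjunction can be eliminated from the axioms,
disjunction cannot, since calculi with disjunction-free axioms are decidable~\cite{mckay}.

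There is a parallel question for normal extensions of the modal logic $\Sfour$. Three
variables were known to suffice there (one may translate Bokov's calculus), and an extension
by a one-variable formula has the finite model property~\cite{zakh}. We obtain an extension
by a two-variable axiom whose one-variable fragment is undecidable.

In algebraic terms, our main result says that $H_2(A)$ can have an unsolvable word problem.
We will also show that every recursively enumerable distributive lattice is a sublattice of
some $H_2(A)$. This includes the countable atomless Boolean algebra, which by~\cite{oconnor}
is not a sublattice of $H_2$.

The idea we start from is the one by which O'Connor~\cite{oconnor}, working in Bellissima's
universal model~\cite{bellissima}, embeds free Heyting algebras into $H_2$ as lattices. Two
variables can define an arbitrarily large antichain of nodes, and the property of not lying
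below one of these nodes can stand in for a further variable. Rybakov~\cite{rybakov} used a
similar device to prove that the two-variable fragment of $\Int$ is PSPACE-complete. Our
simulation of counter machines, with one node for each configuration and one guarded
implication for each instruction, follows the pattern of~\cite{chagrov}, \cite{cz},
and~\cite{bokov}. Substitutions that slide a valuation along a ladder go back to
Fine~\cite{fine} and Shehtman~\cite{shehtman77}.

Two things have to be added. First, sliding along one ladder already occupies both variables,
while a machine has two counters and a state. We use the same two variables on three disjoint
ladders, and tell the ladders apart from below by means of an antichain of markers. Second,
an axiom, unlike a translation, has to behave correctly under every valuation. We prove that
any valuation refuting the guard of our axioms gives the markers their intended meaning.

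\section{Notation, Terminology, and the Rieger--Nishimura Ladder}\label{notation}
A frame is a partially ordered set, and a model is a frame with a valuation of the variables
by upsets. We write $\vdash$ for intuitionistic consequence, and $\wedge$ and $\vee$ bind more
tightly than $\to$. A node $x$ \emph{sees} $y$ if $x\leq y$, and $\up x$ is the set of nodes
that $x$ sees. A node \emph{refutes} a formula if it does not force it.

A \emph{witness} for $\phi\to\psi$ is a node that forces $\phi$ and refutes $\psi$. Thus a
node refutes an implication iff it sees a witness for it, and in that case it also refutes
the consequent. The following is proved by induction on formulas.

\begin{fact}\label{dead}
A node that forces all the variables of a positive formula forces the formula. Deleting an
upset of such nodes from a model does not affect which of the other nodes force it.
\end{fact}

Let $R$ be the model with a greatest node $t$ and further nodes $r_0,r_1,\ldots$, where
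$r_n<r_j$ iff $j\leq n-2$. The variable $p$ is forced only at $t$, and $q$ only at $t$ and
$r_0$. This is the Rieger--Nishimura ladder with a top added. Define
\[ \chi_0=q\to p,\qquad \chi_1=\chi_0\to p,\qquad \chi_2=\chi_1\to q,\]
\[ \chi_{n+3}=\chi_{n+2}\to\chi_n\vee\chi_{n+1},\]
\[ \zeta=p\to q,\qquad \lambda_n=\zeta\to\chi_n,\qquad \pi_n=\chi_n\wedge\chi_{n+1}.\]
By induction on $n$, the only witness for $\chi_n$ in $R$ is $r_n$. Hence $\pi_n$ is forced
exactly at $t,r_0,\ldots,r_{n-1}$.

The next proposition is the usual description of one-variable models, with $p$ in the role
of $\bot$.

\begin{proposition}[cf.~\cite{nishimura}, \cite{bellissima}]\label{universal}
Let $M$ be a model in which every node forces $\zeta$ and sees finitely many nodes. There is
a map $h\colon M\to R$ such that $\up h(x)=h[\up x]\cup\{t\}$ for all $x$, and such that $x$
and $h(x)$ force the same positive formulas in $p$ and $q$.
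\end{proposition}
\begin{proof}
Define $h(x)$ by recursion on $|\up x|$. If $x$ forces $p$, let $h(x)=t$. If it forces $q$ but
not $p$, let $h(x)=r_0$. Otherwise consider the finite upset $S=h[\up x-\{x\}]\cup\{t\}$. Let
$h(x)$ be $r_1$ if $S=\{t\}$, $r_2$ if $S=\up r_0$, and $r_n$ if $S=\up r_n$ with $n\geq1$. In
the remaining case $S$ has two minimal elements $r_n$ and $r_{n+1}$, and we let
$h(x)=r_{n+3}$. The first claim holds by construction, and the second follows from it by
induction on formulas, using Fact~\ref{dead} for $t$.
\end{proof}

\begin{fact}\label{shift}
The following are intuitionistic consequences of $\zeta$:
\[ p\to\pi_d,\qquad q\to\pi_{d+1},\qquad \pi_d\to\pi_{d+1},\qquad
\pi_d\to\chi_j\quad(j\geq d),\]
\[ \chi_n(\pi_d,\pi_{d+1})\leftrightarrow\chi_{n+d}.\]
Here $\pi_d$ is substituted for $p$ and $\pi_{d+1}$ for $q$. In particular,
$\lambda_d\wedge\lambda_{d+1}\vdash\lambda_j$ for $j\geq d$.
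\end{fact}

By Proposition~\ref{universal} and the finite model property of $\Int$, these need only be
checked in $R$. The first four are clear. For the last, interpret $p$ and $q$ by $\pi_d$ and
$\pi_{d+1}$. Then $r_d,r_{d+1},\ldots$ form a copy of $R-\{t\}$, and Fact~\ref{dead} applies.

Applying Proposition~\ref{universal} above a witness for $\lambda_n$ gives another fact.

\begin{fact}\label{large}
If $\up x$ is finite and $x$ refutes $\lambda_n$, then $x$ sees at least $n$ nodes that
refute $p$.
\end{fact}

We will need to know that on a ladder, an arbitrary valuation that refutes some $\lambda_l$
with $l$ large behaves like a shift of the valuation of $R$. The numerical constants here and
below are chosen for convenience.

\begin{proposition}\label{ladder}
Let $W=B\cup\{w_0,w_1,\ldots\}$ be a frame with $|B|\leq20$. Suppose that each
$W_n=B\cup\{w_0,\ldots,w_n\}$ is an upset and that $\up w_n=W_{n-2}\cup\{w_n\}$ for $n\geq2$.
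Fix a valuation under which some node refutes $\lambda_l$ for some $l\geq30$. Then every node
forces $\zeta$, and there is an integer $d$ such that for all $j\geq30$ and $n\geq0$,
\[ \text{some node of $W_n$ refutes $\lambda_j$}\quad\text{iff}\quad j+d\leq n.\]
\end{proposition}
\begin{proof}
A witness for $\lambda_l$ sees at least $30$ nodes refuting $p$, so it is $w_n$ for some
$n\geq3$. Suppose that $\zeta$ has a witness $y$. Since $w_n$ forces $\zeta$, we have
$y\notin W_{n-2}$, so $y=w_k$ with $k\geq n-1$. Then $p$ is forced throughout $W_{n-3}$, and
$w_n$ sees at most two nodes refuting $p$, a contradiction. Thus every node forces $\zeta$.

Take $h\colon W\to R$ from Proposition~\ref{universal}, and let $S_n$ be the upset
$h[W_n]\cup\{t\}$. Suppose that $j\geq23$ and $r_j\in h[W]$, and let $\nu(j)$ be the least $n$
with $r_j\in S_n$. Since $|S_1|\leq23<|\up r_j|$, we have $\nu(j)\geq2$ and
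$h(w_{\nu(j)})=r_j$. Therefore $\up r_j=S_{\nu(j)-2}\cup\{r_j\}$, and so
\begin{equation}\label{segment}
S_{\nu(j)-2}=\{t,r_0,\ldots,r_{j-2}\}.
\end{equation}

Now suppose that $j\geq23$ and that $r_j$, $r_{j+1}$, $r_{j+2}$ all lie in $h[W]$. Put
$n=\nu(j)$. By~(\ref{segment}), $S_{\nu(j+1)-2}$ properly contains $S_{n-2}$ and omits $r_j$.
Hence $\nu(j+1)=n+1$, and likewise $\nu(j+2)=n+2$. By~(\ref{segment}) for $j+2$ we have
$S_n=\{t,r_0,\ldots,r_j\}$, so $S_{n+1}=\{t,r_0,\ldots,r_{j+1}\}$. This set has no least
element, and $\up h(w_{n+3})=S_{n+1}\cup\{h(w_{n+3})\}$. It follows that
$h(w_{n+3})=r_{j+3}$.

Since $r_l\in h[W]$, the nodes $r_{23}$, $r_{24}$, $r_{25}$ lie in $h[W]$. By induction,
$\nu(j)$ is defined for all $j\geq23$ and equals $j+d$ for a constant $d$. Finally, some node
of $W_n$ refutes $\lambda_j$ iff $r_j\in S_n$, that is, iff $\nu(j)\leq n$.
\end{proof}

Note that the proposition also applies to a valuation given only on some $W_N$, since we may
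make both variables false at the other nodes.

\section{An Undecidable Calculus with an Axiom in Two Variables}\label{main}

\begin{theorem}\label{undecidable}
There is a positive formula $A(p,q)$ such that $\Int+A$ is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Let $\sg0=0$ and $\sg m=1$ for $m>0$. A \emph{machine} $P$ consists of a finite set of states
and a finite nonempty set of instructions
\[ (s,e_1,e_2)\Rightarrow(s',e'_1,e'_2),\]
where $s$ and $s'$ are states, $e_1,e_2\in\{0,1\}$, and $e'_1,e'_2\in\N$. A
\emph{configuration} is a triple $(s,m,n)$ with $s$ a state and $m,n\in\N$. The instruction
above applies to $(s,m,n)$ when $\sg m=e_1$ and $\sg n=e_2$, and it leads to
$(s',m-e_1+e'_1,n-e_2+e'_2)$. Machines need not be deterministic. We write
$c\Rightarrow^*c'$ if zero or more steps lead from $c$ to $c'$.

The usual two-counter machines are of this form. By Minsky's theorem~\cite{minsky}, there are
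a machine $P_0$ and a configuration $c_0$ such that $\{c\mid c\Rightarrow^*c_0\}$ is
$\Sigma^0_1$-complete: take a universal machine that empties its counters before it halts.
Every calculus is recursively enumerable, so the following proposition shows that
$A=A_{P_0}$ is as required.

\begin{proposition}\label{simulation}
From a machine $P$ one can compute a positive formula $A_P(p,q)$ and, for each configuration
$c$, a positive formula $[c]$, such that $[c']\to[c]$ belongs to $\Int+A_P$ iff
$c\Rightarrow^*c'$.
\end{proposition}
\begin{proof}
Let $I=\{30,\ldots,J-1\}$, where $J$ is $70$ plus the number of states. Identify the states,
a symbol $*$, and the four pairs $(i,e)$ with $i\in\{1,2\}$ and $e\in\{0,1\}$ with distinct
elements of $I$.

For a set $C$ of configurations, let $F(C)$ be the frame whose nodes are three nodes $a$, $g$,
$o$; the \emph{ladder nodes} $w^0_n$ for $n<J$ and $w^1_n$, $w^2_n$ for $n\in\N$; the
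\emph{markers} $b_k$ for $k\in I$; the \emph{pointers} $u^1_m$, $u^2_m$ for $m\in\N$; and the
elements of $C$. Its order is generated by the following conditions.

1. $w^i_n$ sees $w^i_j$ for $j\leq n-2$.

2. $b_k$ sees $a$ and $w^0_0,\ldots,w^0_k$.

3. $u^i_m$ sees $b_{i,\sg m}$ and $w^i_0,\ldots,w^i_{J+m}$.

4. $(s,m,n)\in C$ sees $b_s$, $u^1_m$, and $u^2_n$.

5. $g$ sees every marker, and $o$ sees every node.

\noindent Every node other than $o$ sees only finitely many nodes.

Define the following formulas in $p$ and $q$, where $i\in\{1,2\}$:
\begin{align*}
\rho_k&=\lambda_{k+1}\to\zeta\vee\lambda_k\qquad(k\in\N),\\
\mu_k&=\Big(\bigwedge_{l\in I-\{k\}}\rho_l\Big)\to\rho_k\qquad(k\in I),\\
\mu&=\bigwedge_{k\in I}\mu_k,\qquad\quad
\eta_i=\bigwedge_{k\in I-\{(i,0),(i,1)\}}\mu_k,\\
\alpha_i(m)&=\eta_i\wedge\lambda_{J+m+1}\to\mu\vee\lambda_{J+m},\\
\gamma(s,m,n)&=\mu_*\to\mu_s\vee\alpha_1(m)\vee\alpha_2(n),\\
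\gamma^+(s,m,n)&=\mu_*\to\mu_s\vee\alpha_1(m)\vee\alpha_2(n)
   \vee\mu_{1,\sg m}\vee\mu_{2,\sg n},\\
\delta&=\lambda_J\wedge\lambda_{J+1}\to\bigvee_{k\in I}\mu_k.
\end{align*}
The formulas $\mu_k$, $\alpha_i(m)$, $\gamma(c)$, and $\delta$ are meant to be refuted by the
nodes that see $b_k$, $u^i_m$, $c$, and $g$ respectively. Let $A_P$ be the conjunction, over
the instructions $(s,e_1,e_2)\Rightarrow(s',e'_1,e'_2)$ of $P$, of the formulas
\begin{equation}\label{axiom}
\gamma(s',e'_1,e'_2)\to\gamma^+(s,e_1,e_2)\vee\delta.
\end{equation}

The formulas $[c]$ involve three more variables $z_0$, $z_1$, $z_2$, which name the ladders.
They will be removed in Section~\ref{fragment}. Put $\iota_i=z_i\to p$ and
$\iota=\iota_1\wedge\iota_2$. Let $\Gamma$ be the conjunction of the following formulas:
\begin{enumerate}
\item[(a)] $\zeta\leftrightarrow z_0\vee z_1\vee z_2$, and $z_i\wedge z_j\to p$ for
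$0\leq i<j\leq2$;
\item[(b)] $z_0\to\pi_J$;
\item[(c)] $(\iota\to\mu_k)\to\mu_k$ for $k\in I$;
\item[(d)] $\mu\to\zeta\vee\iota$;
\item[(e)] $\eta_i\to\mu\vee\iota_{3-i}$ for $i=1,2$;
\item[(f)] $\eta_i\wedge\lambda_{J+1}\to\mu_{i,1}\vee\lambda_J$ for $i=1,2$;
\item[(g)] $\eta_i\to\mu_{i,0}\vee(\lambda_{J+1}\wedge\lambda_{J+2})$ for $i=1,2$.
\end{enumerate}
Finally, let $[c]=\Gamma\wedge(\gamma(c)\vee\delta)$.

\begin{lemma}\label{substitution}
Let $m_1,m_2\in\N$, $e_i=\sg m_i$, and $d_i=m_i-e_i$. Let $\sigma$ be the substitution
\begin{align*}
\sigma p&=p\vee(z_1\wedge\pi_{d_1})\vee(z_2\wedge\pi_{d_2}),\\
\sigma q&=q\vee(z_1\wedge\pi_{d_1+1})\vee(z_2\wedge\pi_{d_2+1}).
\end{align*}
Then for all states $s$ and all $n_1,n_2\in\N$, the following are intuitionistic consequences
of $\Gamma$:
\[ \sigma\gamma(s,n_1,n_2)\leftrightarrow\gamma(s,n_1+d_1,n_2+d_2),\]
\[ \sigma\gamma^+(s,e_1,e_2)\to\gamma(s,m_1,m_2),\qquad \sigma\delta\to\delta.\]
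\end{lemma}
\begin{proof}
We work in an arbitrary model all of whose nodes force $\Gamma$.

By (a), a node forcing $\iota_i$ forces $z_i\to p\wedge q$. So at a node forcing $\iota$, every
formula $\phi(p,q)$ is equivalent to $\sigma\phi$. This applies in particular to the nodes
forcing $z_0$. A node forcing $z_i$, for $i\in\{1,2\}$, forces $\zeta$ and $\iota_{3-i}$. By
Fact~\ref{shift} it therefore forces $\sigma p\leftrightarrow\pi_{d_i}$ and
$\sigma q\leftrightarrow\pi_{d_i+1}$.

It follows that each of $z_0$, $z_1$, $z_2$ implies $\sigma\zeta$, so $\zeta$ implies
$\sigma\zeta$. Conversely, a witness for $\zeta$ forces no $z_i$, and so is a witness for
$\sigma\zeta$. Thus $\sigma\zeta$ is equivalent to $\zeta$. By (a), (b), and Fact~\ref{shift},
for $j\geq J$ every node forces
\begin{align*}
\lambda_j&\leftrightarrow(z_1\to\chi_j)\wedge(z_2\to\chi_j),\\
\sigma\lambda_j&\leftrightarrow(z_1\to\chi_{j+d_1})\wedge(z_2\to\chi_{j+d_2}).
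\end{align*}
In particular, at a node forcing $\iota_{3-i}$, the formula $\sigma\lambda_j$ is equivalent to
$\lambda_{j+d_i}$ for $j\geq J$.

Next we show that $\sigma\mu_k$ is equivalent to $\mu_k$. If $x$ refutes $\mu_k$, then by (c)
it sees a node that forces $\iota$ and refutes $\mu_k$, so $x$ refutes $\sigma\mu_k$. For the
converse, let $y$ be a witness for $\sigma\mu_k$. We must show that $y$ refutes $\mu_k$, which
is clear if $y$ forces $\iota$. Suppose it does not. Since $y$ refutes $\sigma\rho_k$, it
refutes $\sigma\zeta$ and hence $\zeta$. By (d) it refutes some $\mu_l$. By the direction
already proved it refutes $\sigma\mu_l$, and hence $\sigma\rho_l$. As $y$ is a witness for
$\sigma\mu_k$, this means that $l=k$.

Consequently $\mu$ and $\eta_i$ are also equivalent to their images under $\sigma$. A node that
forces $\eta_i$ and refutes $\mu$ forces $\iota_{3-i}$ by (e). Therefore $\sigma\alpha_i(n)$
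and $\alpha_i(n+d_i)$ have the same witnesses. This proves the first claim.

For the second claim it is now enough to show that a witness $y$ for $\alpha_i(m_i)$ refutes
$\mu_{i,e_i}$. Since $y$ forces $\eta_i$ and refutes $\mu$, it refutes $\mu_{i,0}$ or
$\mu_{i,1}$. If $m_i=0$, then $y$ forces $\mu_{i,1}$ by (f). If $m_i>0$, then $y$ refutes
$\lambda_{J+1}\wedge\lambda_{J+2}$ by Fact~\ref{shift}, so it forces $\mu_{i,0}$ by (g).

Finally, a witness for $\delta$ forces $\lambda_j$ for all $j\geq J$. By the displayed
equivalences it forces $\sigma\lambda_J$ and $\sigma\lambda_{J+1}$, so it is a witness for
$\sigma\delta$.
\end{proof}

Suppose that an instruction leads from $c=(s,m_1,m_2)$ to $c'$. Applying $\sigma$
to~(\ref{axiom}) and using Lemma~\ref{substitution}, we find that $\Int+A_P$ contains
$\Gamma\wedge\gamma(c')\to\gamma(c)\vee\delta$, and hence $[c']\to[c]$. By transitivity, it
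contains $[c']\to[c]$ whenever $c\Rightarrow^*c'$.

For the other direction we use the frames $F(C)$. The \emph{standard valuation} on $F(C)$
makes $p$ true only at $a$, $q$ true only at $w^0_0$, $w^1_0$, $w^2_0$, and $z_i$ true exactly
at the nodes $w^i_n$.

\begin{lemma}\label{standard}
Under the standard valuation, $o$ forces $[c]$ iff $c\notin C$.
\end{lemma}
\begin{proof}
The nodes forcing $\zeta$ are the ladder nodes, and each ladder is a copy of an upset of
$R-\{t\}$. This gives (a) and (b), and shows that a node refutes $\lambda_j$ iff it sees some
$w^i_j$. For $k\in I$, the witnesses for $\rho_k$ are $b_k$ and, when $k=J-1$, also $g$. Hence
both $\rho_k$ and $\mu_k$ are refuted exactly by the nodes that see $b_k$. A node forces
$\iota_i$ iff it sees no $w^i_n$.

Now (c) holds because the markers force $\iota$. The nodes forcing $\mu$ are $a$ and the ladder
nodes, which gives (d). The nodes that force $\eta_i$ and refute $\mu$ are $b_{i,0}$,
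$b_{i,1}$, and the pointers $u^i_m$, and all of these force $\iota_{3-i}$. For $j\geq J$ the
markers force $\lambda_j$, while $u^i_m$ refutes $\lambda_j$ iff $j\leq J+m$. This gives (e),
(f), and (g), and shows that $u^i_m$ is the only witness for $\alpha_i(m)$.

Thus $o$ forces $\Gamma$. It refutes $\delta$, for which $g$ is a witness. A witness for
$\gamma(s,m,n)$ is a node that sees $b_s$, $u^1_m$, and $u^2_n$ but not $b_*$, and there is
such a node iff $(s,m,n)\in C$.
\end{proof}

We must also control all the other valuations. For use in later sections, we do this with a
few extra nodes allowed on top of the frame.

\begin{definition}[Capped frames]
A \emph{capped frame} over $C$ is a frame obtained from $F(C)$ by adjoining an upset $D$ of at
most $20$ new nodes, without changing the order on $F(C)$, so that every marker sees all of $D$
and, for each $i$, the nodes $w^i_n$ with $n\geq2$ all see the same part of $D$. We allow
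$D=\emptyset$.
\end{definition}

Note that Proposition~\ref{ladder} applies to each of the three ladders of a capped frame, with
$B$ the part of $D$ that the ladder sees.

\begin{lemma}\label{rigid}
Fix any valuation on a capped frame over $C$. Suppose that a node $x$ refutes both $\delta$ and
$\gamma^+(s,e_1,e_2)$, where $e_1,e_2\in\{0,1\}$. Then $x=o$, and there is $(s,m_1,m_2)\in C$
with $\sg m_i=e_i$ such that, for every configuration $(s',n_1,n_2)$,
\[ o\text{ refutes }\gamma(s',n_1,n_2)\quad\text{iff}\quad
(s',m_1-e_1+n_1,m_2-e_2+n_2)\in C.\]
\end{lemma}
\begin{proof}
We first locate $x$. Let $x'\geq x$ be a witness for $\delta$. The node $x$ refutes
$\alpha_1(e_1)$ and hence $\lambda_{J+e_1}$, which $x'$ forces. So $x'>x$, and $x'\neq o$. For
each $k\in I$ choose a witness $y_k\geq x'$ for $\mu_k$. If $k\neq l$, then $y_k$ forces
$\rho_l$ and $y_l$ refutes it. Hence the $y_k$ form an antichain of size $|I|\geq40$.

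A node other than $g$ and $o$ sees at most seven nodes outside $D$ and the ladders, and an
antichain meets each ladder in at most two nodes. Such a node therefore sees no antichain of
size greater than $20+6+7=33$. Thus $x'=g$ and $x=o$. Moreover, each $y_k$ is strictly above
$g$.

We next determine where the witnesses for $\lambda_j$ and $\rho_j$ can lie when $j\geq30$. By
Fact~\ref{large}, the nodes of $D\cup\{a\}$ force these $\lambda_j$. At most $20+1+2$ of the
$y_k$ are not markers, so we may fix $k$ for which $y_k$ is a marker. It refutes $\rho_k$, and
hence both $\zeta$ and $\lambda_k$. A witness for $\lambda_k$ above $y_k$ forces $\zeta$, so it
is different from $y_k$ and must be some $w^0_n$. By Proposition~\ref{ladder}, all the nodes
$w^0_n$ force $\zeta$. Now $y_k$ sees a witness for $\zeta$, and is not one itself, since it
refutes $p$ by Fact~\ref{large}. That witness must lie in $D\cup\{a\}$. Consequently every node
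that sees a marker refutes $\zeta$.

It follows that, for $j\geq30$, every witness for $\lambda_j$ is a ladder node. Also, every
witness for $\rho_j$ sees a marker. Indeed, it refutes both $\lambda_j$ and $\zeta$, which is
impossible in $D\cup\{a\}$ and, by Proposition~\ref{ladder}, impossible on any of the ladders.

Let $d_0$ be the integer that Proposition~\ref{ladder} gives for the nodes $w^0_n$. For
$j\geq30$, the marker $b_k$ refutes $\lambda_j$ iff $j+d_0\leq k$. So for $l\in I$, it is a
witness for $\rho_l$ iff $k=l+d_0$. Each $y_l$ sees a witness for $\rho_l$. This witness sees a
marker and is strictly above $g$, so it is a marker. Hence $l+d_0\in I$ for all $l\in I$, and
therefore $d_0=0$.

We conclude that $b_k$ refutes $\rho_k$ and forces $\rho_l$ for all other $l\in I$, so that it
is a witness for $\mu_k$. Conversely, any witness for $\mu_k$ refutes $\rho_k$, so it sees some
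$b_l$. It then refutes $\rho_l$, so $l=k$. Thus
\begin{equation}\label{markers}
\text{a node refutes $\mu_k$ iff it sees $b_k$.}
\end{equation}
Since $d_0=0$, we also know that the nodes $w^0_n$ and the markers force $\lambda_j$ for all
$j\geq J$.

It remains to read the counters. Let $i\in\{1,2\}$. By~(\ref{markers}), the nodes that force
$\eta_i$ and refute $\mu$ are $b_{i,0}$, $b_{i,1}$, and the pointers $u^i_m$. Of these, only the
pointers can be witnesses for a formula $\alpha_i(n)$. Since $o$ refutes $\alpha_i(e_i)$, some
$u^i_m$ refutes $\lambda_{J+e_i}$, and hence so does some $w^i_n$. Proposition~\ref{ladder} now
gives an integer $d_i$ such that, for all $m$ and all $j\geq J$, the pointer $u^i_m$ refutes
$\lambda_j$ iff $j+d_i\leq J+m$. Thus $u^i_m$ is a witness for $\alpha_i(n)$ iff $m=n+d_i$.

The only nodes that see pointers of both kinds and do not see $b_*$ are the elements of $C$.
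Therefore a node is a witness for $\gamma(s',n_1,n_2)$ iff it belongs to $C$ and equals
$(s',n_1+d_1,n_2+d_2)$. By hypothesis $\gamma^+(s,e_1,e_2)$ has a witness. This is also a
witness for $\gamma(s,e_1,e_2)$, so it is $(s,m_1,m_2)\in C$ with $m_i=e_i+d_i$. It sees
$b_{i,e_i}$ by~(\ref{markers}), so $\sg m_i=e_i$.
\end{proof}

\begin{lemma}\label{valid}
If $C$ is closed under the instructions of $P$, then $A_P$ is valid in every capped frame over
$C$.
\end{lemma}
\begin{proof}
Suppose that under some valuation $x$ refutes the consequent of~(\ref{axiom}). Then $x=o$, and
the instruction applies to the configuration $(s,m_1,m_2)\in C$ given by Lemma~\ref{rigid}. So
$(s',m_1-e_1+e'_1,m_2-e_2+e'_2)\in C$, and $x$ refutes the antecedent $\gamma(s',e'_1,e'_2)$.
\end{proof}

Now suppose that $c\not\Rightarrow^*c'$, and let $C$ be the set of configurations reachable
from $c$. By Lemma~\ref{valid}, every formula of $\Int+A_P$ is valid in $F(C)$. By
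Lemma~\ref{standard}, $[c']\to[c]$ is not. This proves the proposition.
\end{proof}
The theorem follows.
\end{proof}

\begin{corollary}
There is an undecidable calculus whose finitely many extra axioms are built from two variables
using only $\to$ and $\vee$.
\end{corollary}
\begin{proof}
Every positive formula is equivalent to a conjunction of formulas in $\to$ and $\vee$. This
follows by induction from the distributivity of $\vee$ over $\wedge$, the equivalence of
$\phi\to\psi\wedge\psi'$ with $(\phi\to\psi)\wedge(\phi\to\psi')$, and the equivalence of
$\phi\wedge\phi'\to\psi$ with $\phi\to(\phi'\to\psi)$.
\end{proof}

\section{Undecidability of the Two-Variable Fragment}\label{fragment}

\begin{theorem}\label{twovariables}
Let $A$ be the formula of Theorem~\ref{undecidable}, and let $L$ be any logic with
$\Int+A\subseteq L\subseteq\KC+A$. Then the set of positive formulas in $p$ and $q$ that belong
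to $L$ is $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
We replace the five variables of $[c]$ by nodes, in the manner of~\cite{oconnor}. List $p$,
$q$, $z_0$, $z_1$, $z_2$ as $v_1,\ldots,v_5$, and let $\theta$ be the substitution
\[ \theta v_k=\rho_0\vee\rho_6\vee\rho_k\qquad(1\leq k\leq5).\]

Let $D$ consist of the fifteen nodes $a'$, $w'_0,\ldots,w'_6$, and $b'_0,\ldots,b'_6$, where
$w'_n$ sees $w'_j$ for $j\leq n-2$, and $b'_k$ sees $a'$ and $w'_0,\ldots,w'_k$. Form $F'(C)$ by
placing $D$ above $F(C)$ as follows. Every node of $F(C)$ sees $b'_0$, $b'_6$, and the nodes
above them. For $1\leq k\leq5$, it sees $b'_k$ iff it refutes $v_k$ under the standard
valuation. This is a partial order because forcing is persistent. The markers refute all five
variables, and for each $i$ the nodes $w^i_n$ with $n\geq2$ force the same variables. So
$F'(C)$ is a capped frame over $C$.

\begin{lemma}\label{coding}
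Make $p$ true only at $a'$ and $q$ true only at $w'_0$. Then in $F'(C)$, the node $o$ forces
$\theta[c]$ iff $c\notin C$.
\end{lemma}
\begin{proof}
The nodes forcing $\zeta$ are the $w'_n$. So for $j\leq6$ a node refutes $\lambda_j$ iff it sees
$w'_j$, and every node forces $\lambda_7$. For $k\leq5$ the only witness for $\rho_k$ is
$b'_k$. The witnesses for $\rho_6$ are $b'_6$ and the nodes of $F(C)$. Thus, for all $k\leq6$,
a node refutes $\rho_k$ iff it sees $b'_k$.

It follows that $\theta v_k$ is forced throughout $D$, and is forced at a node of $F(C)$ iff
$v_k$ is forced there under the standard valuation. Now apply Fact~\ref{dead} and
Lemma~\ref{standard}.
\end{proof}

If $c\Rightarrow^*c_0$ in $P_0$, then $\theta[c_0]\to\theta[c]$ belongs to $\Int+A$, by
Proposition~\ref{simulation} and substitution. Otherwise let $C$ be the set of configurations
reachable from $c$, and add to $F'(C)$ a greatest node, at which $p$ and $q$ are true. The
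result is still a capped frame, so it validates $A$. Having a greatest node, it also validates
the axiom $\neg p\vee\neg\neg p$ of $\KC$. By Lemma~\ref{coding} and Fact~\ref{dead}, it
refutes $\theta[c_0]\to\theta[c]$. So this formula belongs to $L$ iff $c\Rightarrow^*c_0$.
\end{proof}

\begin{corollary}
There is a variety of Heyting algebras, defined by one identity in two variables, whose free
algebra on two generators has an unsolvable word problem.
\end{corollary}
\begin{proof}
Take $L=\Int+A$ in Theorem~\ref{twovariables}.
\end{proof}

\begin{corollary}
There is a positive formula $B(p,q)$ such that the set of positive formulas $A'(p,q)$ with
$B\in\Int+A'$ is $\Sigma^0_1$-complete.
\end{corollary}
\begin{proof}
For a configuration $c$ of $P_0$, let $P_c$ be $P_0$ with a new state $s$ and the new
instruction $(s,0,0)\Rightarrow c$. The formula $B=\theta[c_0]\to\theta[(s,0,0)]$ depends only
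on the set of states of $P_c$, and so not on $c$. By Proposition~\ref{simulation} and
Lemmas~\ref{valid} and~\ref{coding}, it belongs to $\Int+A_{P_c}$ iff
$(s,0,0)\Rightarrow^*c_0$ in $P_c$, that is, iff $c\Rightarrow^*c_0$ in $P_0$.
\end{proof}

\section{Undecidable Extensions of $\Sfour$}
Let $T$ be the G\"odel translation, let $\oplus$ denote normal extension, and let $\Grz$ be
Grzegorczyk's logic. We use three standard facts (see~\cite{cz}). If $\phi\in\Int+A$, then
$T(\phi)\in\Sfour\oplus T(A)$. On a partial order, $T(\phi)$ holds at a node iff $\phi$ is
forced there when each variable $v$ is read as $\Box v$. A partial order without infinite
ascending chains validates $\Grz$.

\begin{proposition}
Let $A$ be the formula of Theorem~\ref{undecidable}. Every modal logic between
$\Sfour\oplus T(A)$ and $\Grz\oplus T(A)$ has a $\Sigma^0_1$-hard one-variable fragment.
\end{proposition}
\begin{proof}
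Let $\psi_c(v)$ be obtained from $T(\theta[c_0]\to\theta[c])$ by substituting
$\Box\Diamond v\vee\Box\neg v$ for $p$ and $v\vee\Box\neg v$ for $q$. If
$c\Rightarrow^*c_0$, then $\psi_c\in\Sfour\oplus T(A)$.

Otherwise let $C$ be the set of configurations reachable from $c$. Add two maximal nodes $t_1$
and $t_2$ to $F'(C)$, with $a'$ below $t_1$, $w'_0$ below $t_2$, and $w'_1$ below both, and
take the transitive closure. This is a capped frame without infinite ascending chains, so it
validates $\Grz\oplus T(A)$.

Make $v$ true exactly at $t_1$ and $w'_0$. Then $\Box\neg v$ holds only at $t_2$, and
$\Box\Diamond v$ only at $t_1$ and $a'$. The formulas substituted for $p$ and $q$ therefore
define the upsets $\{t_1,t_2,a'\}$ and $\{t_1,t_2,w'_0\}$. By Lemma~\ref{coding} and
Fact~\ref{dead}, $\psi_c$ fails at $o$.
\end{proof}

\section{Lattice-Embeddings into $H_2(A)$}
A distributive lattice is \emph{recursively enumerable} if its elements can be named by the
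natural numbers, possibly with repetitions, so that $\wedge$ and $\vee$ are computable on names
and $\leq$ is a recursively enumerable relation on names.

\begin{proposition}
For every recursively enumerable distributive lattice there is a positive formula $A(p,q)$ such
that the lattice has a computable lattice-embedding into $H_2(A)$.
\end{proposition}
\begin{proof}
Write $s(x)$ for the configuration $(s,2^x,0)$, and write $s(x,y)$ for
$s(\langle x,y\rangle)$, where $\langle\cdot,\cdot\rangle$ is a computable pairing bijection.
Any recursively enumerable relation $E\subseteq\N^2$ can be carried out by a subroutine from a
state $s$ to a state $s'$. By this we mean a set of instructions with its own intermediate
states, whose completed runs from $s(x)$ end in exactly the configurations $s'(y)$ with
$(x,y)\in E$. Indeed, a nondeterministic register machine can guess $y$, verify that
$(x,y)\in E$, and clear its other registers, and Minsky's coding of registers by prime
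powers~\cite{minsky} turns it into a two-counter machine.

Let $P$ have main states $s_0,\ldots,s_6$, joined by seven subroutines that carry out the
following moves, for all $x$ and $y$:
\[ s_0(x)\mapsto s_0(y)\quad\text{if }y\leq x,\]
\[ s_0(x)\mapsto s_1(x,y),\qquad s_0(y)\mapsto s_2(x,y),\qquad
   s_3(x,y)\mapsto s_0(x\vee y),\]
\[ s_0(x\wedge y)\mapsto s_4(x,y),\qquad s_5(x,y)\mapsto s_0(x),\qquad
   s_6(x,y)\mapsto s_0(y).\]
Let $A$ be the conjunction of $A_P$ with the two formulas
\begin{gather*}
\gamma(s_3,1,0)\to\gamma^+(s_1,1,0)\vee\gamma^+(s_2,1,0)\vee\delta,\\
\gamma(s_5,1,0)\wedge\gamma(s_6,1,0)\to\gamma^+(s_4,1,0)\vee\delta.
\end{gather*}
Define $f(x)=\theta[s_0(x)]$.

By Lemma~\ref{substitution}, $\Int+A$ contains
\begin{gather*}
[s_3(x,y)]\to[s_1(x,y)]\vee[s_2(x,y)],\\
[s_5(x,y)]\wedge[s_6(x,y)]\to[s_4(x,y)].
\end{gather*}
Together with Proposition~\ref{simulation}, this shows that in $H_2(A)$ the map $f$ is
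monotone, $f(x\vee y)\leq f(x)\vee f(y)$, and $f(x)\wedge f(y)\leq f(x\wedge y)$. Hence $f$ is
a lattice-homomorphism.

Suppose that $x_0\not\leq y_0$, and choose a prime ideal $X$ that contains $y_0$ but not $x_0$.
Let $C_0$ consist of the configurations $s_0(x)$, $s_1(x,y)$, and $s_5(x,y)$ with $x\in X$;
$s_2(x,y)$ and $s_6(x,y)$ with $y\in X$; $s_3(x,y)$ with both $x$ and $y$ in $X$; and
$s_4(x,y)$ with at least one of $x$ and $y$ in $X$. Let $C$ be the set of configurations
reachable from $C_0$. Since $X$ is a prime ideal, $C_0$ is closed under the seven moves. So the
members of $C$ whose state is a main state are just those of $C_0$.

The frame $F'(C)$ validates $A_P$ by Lemma~\ref{valid}. If $C$ contains $(s_1,m,0)$ and
$(s_2,m,0)$, then it contains $(s_3,m,0)$. If it contains $(s_4,m,0)$, then it contains
$(s_5,m,0)$ or $(s_6,m,0)$. A node that refutes $\gamma^+(c)$ also refutes $\gamma(c)$, so
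Lemma~\ref{rigid} shows that $F'(C)$ validates the two additional formulas as well. By
Lemma~\ref{coding}, $o$ forces $f(x_0)$ and refutes $f(y_0)$. Thus $f(x_0)\not\leq f(y_0)$ in
$H_2(A)$.
\end{proof}

\end{document}
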